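\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{{\cal P}}
\newcommand{\Omg}{\Omega}
\newcommand{\bOmg}{\bar\Omega}
\newcommand{\Gam}{\Gamma}
\newcommand{\lap}{\Delta}
\newcommand{\grad}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\nabla\!\cdot\!}
\newcommand{\ps}{p_{\rm S}}
\newcommand{\uspace}{H^2\cap H^1_0(\Omega,\R^N)}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\title{Pressure, viscosity and boundary curvature in\\
incompressible Navier-Stokes dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Liu and Pego proved that in a bounded $C^3$ domain the Stokes pressure of
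a no-slip velocity field satisfies
$\|\grad\ps\|^2\le(\frac12+\eps)\|\lap u\|^2+C(\eps)\|\grad u\|^2$.
We remove the $\eps$ and find the next term of the estimate, with its best
constant, in terms of the principal curvatures of the boundary. It follows that
the estimate holds with $\eps=0$ exactly for (i) convex domains in $\R^2$,
(ii) convex domains in $\R^3$ whose principal curvatures at each point differ by
at most a factor of two, and (iii) domains in $\R^4$ bounded by spheres. In all
other cases $C(\eps)$ is asymptotic to an explicit multiple of $1/\eps$. We also
show that the estimate with $\eps>0$ holds in every $C^{1,\alpha}$ domain with
$\alpha>\frac12$, and that it can fail for $\alpha=\frac12$.
\end{abstract}

\section{Introduction}\label{S.intro}

At a no-slip wall, viscous forces generate a pressure gradient of the same
differential order as the viscosity term itself. Whether this pressure can be
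treated as a perturbation, in analysis or in a numerical scheme, therefore
depends on the size of a constant. The aim of this paper is to determine how the
shape and the smoothness of the wall enter that comparison.

Let $\Omg\subset\R^N$ ($N\ge2$) be a bounded connected domain with boundary
$\Gam$, and consider the Navier-Stokes equations
\begin{equation}\label{NSE}
\pa_tu+u\cdot\grad u+\grad p=\nu\lap u+f,\qquad \dv u=0,\qquad u|_\Gam=0.
\end{equation}
Write $\|\cdot\|$ for the norm of $L^2(\Omg)$, and $\PP$ for the orthogonal
projection of $L^2(\Omg,\R^N)$ onto the complement of $\grad H^1(\Omg)$.
Following Liu, Liu and Pego \cite{LLP1}, we associate with each $u\in\uspace$,
divergence-free or not, the {\em Stokes pressure} $\ps$ given by
\begin{equation}\label{psdef}
\grad\ps=(I-\PP)(\lap u-\grad\dv u).
\end{equation}
The pressure in \eqref{NSE} is then
$\grad p=(I-\PP)(f-u\cdot\grad u)+\nu\grad\ps$. Taking this formula as the
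definition of $p$ and dropping the constraint gives an extended dynamics, also
studied by Grubb and Solonnikov \cite{GS}.

The main theorem of \cite{LLP1} states that if $\Gam$ is $C^3$, then for each
$\beta>\frac23$ there is a constant $C$ with
\begin{equation}\label{LLP}
\|\grad\ps\|^2\le\beta\|\lap u\|^2+C\|\grad u\|^2
\qquad\text{for all }u\in\uspace.
\end{equation}
In \cite{LLP2} the same authors extended the range to $\beta>\frac12$, and showed
that $\frac12$ is the best constant in a half space. This estimate underlies the
stability theory of schemes with explicit pressure \cite{LLP2,HS} and the
coercivity results of \cite{IPZ}. Let $C(\eps)$ be the least $C\ge0$ for which
\eqref{LLP} holds with $\beta=\frac12+\eps$. Alhomsi, Wu and Zheng \cite{AWZ}
recently obtained $C(\eps)=O(\eps^{-3})$. Concerning the hypothesis on $\Gam$,
Cozzi and Pego \cite{CP} proved that \eqref{LLP} fails for every $\beta<1$ in a
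planar domain with a straight corner. To our knowledge, the endpoint
$\beta=\frac12$ in general bounded domains, the true size of $C(\eps)$, and the
smoothness required of $\Gam$ have remained undetermined.

The first two questions are governed by one geometric quantity. Let $n$ be the
outward unit normal, and let $\kappa_1\le\dots\le\kappa_{N-1}$ be the principal
curvatures of $\Gam$, taken positive for a ball. Put
\begin{equation}\label{mudef}
\kappa=\kappa_1,\qquad H=\kappa_1+\dots+\kappa_{N-1},\qquad
\mu=\max_\Gam\,(H-3\kappa)_+ .
\end{equation}
Our main result is the following.

\begin{theorem}\label{T.main}
Let $\Omg\subset\R^N$ ($N\ge2$) be a bounded connected domain with $C^{2,1}$
boundary. There is a constant $C$ such that for all $u\in\uspace$,
\begin{align}
\|\grad\ps\|^2&\le\frac12\|\lap u\|^2+\frac12\int_\Gam(H-3\kappa)|\pa_nu|^2
+C\|\grad u\|^2,\label{main1}\\
\|\grad\ps\|^2&\le\frac12\|\lap u\|^2+\frac\mu2\,\|\lap u\|\,\|\grad u\|
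+C\|\grad u\|^2.\label{main2}
\end{align}
Both estimates are optimal. If \eqref{main1} holds for some $C$ with a continuous
function $b$ in place of $H-3\kappa$, then $b\ge H-3\kappa$ everywhere on $\Gam$.
If \eqref{main2} holds for some $C$ with a number $a\ge0$ in place of $\mu$, then
$a\ge\mu$.
\end{theorem}

In particular, \eqref{LLP} holds at the endpoint if and only if $\mu=0$. The
meaning of this condition depends strongly on the dimension.

\begin{corollary}\label{C.end}
For $\Omg$ as in Theorem~\ref{T.main}, estimate \eqref{LLP} holds with
$\beta=\frac12$ and some $C$ precisely in the following cases:
\begin{description}
\item (i) $N=2$ and $\Omg$ is convex;
\item (ii) $N=3$, $\Omg$ is convex, and $\kappa_2\le2\kappa_1$ everywhere on $\Gam$;
\item (iii) $N=4$ and every component of $\Gam$ is a round sphere.
\end{description}
For $N\ge5$ it holds in no such domain.
\end{corollary}

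\begin{corollary}\label{C.eps}
For $\Omg$ as in Theorem~\ref{T.main},
\[
C(\eps)\le\frac{\mu^2}{16\eps}+C\qquad\text{and}\qquad
\lim_{\eps\to0}\eps\,C(\eps)=\frac{\mu^2}{16}.
\]
\end{corollary}

For example, the endpoint estimate holds in a spheroid with semi-axes $1,1,c$
exactly when $\frac12\le c^2\le2$. For a convex planar container with one
circular obstacle of radius $R$, one has $\mu=2/R$ and
$C(\eps)\sim1/(4R^2\eps)$.

Our second theorem shows that if one asks only for $\beta>\frac12$, the boundary
need not have curvature at all. It also locates the threshold on the H\"older
scale.

\begin{theorem}\label{T.rough}
Let $N\ge2$. (i) If $\Omg\subset\R^N$ is a bounded connected domain with
$C^{1,\alpha}$ boundary, $\frac12<\alpha\le1$, then there is a constant $C$ such
that for all $u\in\uspace$,
\begin{equation}\label{rough}
\|\grad\ps\|^2\le\frac12\|\lap u\|^2+C\|\lap u\|^{2-\alpha}\|\grad u\|^\alpha.
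\end{equation}
Hence \eqref{LLP} holds for every $\beta>\frac12$, and
$C(\eps)=O(\eps^{1-2/\alpha})$.

(ii) There is a bounded connected domain in $\R^N$ with $C^{1,1/2}$ boundary in
which \eqref{LLP} fails for every choice of $\beta$ and $C$.
\end{theorem}

The proof in \cite{LLP1} rests on Neumann-to-Dirichlet estimates for the harmonic
function $\ps$ in a thin tube. Here we divide $u$ by the distance to the wall and
work with the quotient $F$. Up to curvature terms, $\frac12\|\lap u\|^2$ is the
Dirichlet integral of $F$ plus a square, while $\|\grad\ps\|^2$ is at most the
same integral minus squares. These squares absorb the errors made in evaluating
the curvature terms, which is why no $\eps$ is lost.

Several ingredients come from earlier work. That $\ps$ is determined by the
boundary vorticity, and hence by the tangential velocity near the wall, is taken
from \cite{JL,LLP1}. Our two identities are instances of the classical ones of
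Rellich \cite{Re} and Gaffney \cite{Ga}. The exponent $\frac12$ in
Theorem~\ref{T.rough} is familiar from the $H^2$ theory of the Dirichlet problem,
where it reflects a Sobolev multiplier condition on the boundary; see Maz'ya and
Shaposhnikova \cite{MS}.

The identities are derived in section~\ref{S.id}. In section~\ref{S.pressure} we
use them to prove \eqref{main1} and \eqref{main2}. Section~\ref{S.opt}
establishes optimality and the two corollaries, and section~\ref{S.rough}
contains the proof of Theorem~\ref{T.rough}.

\section{Integral identities for velocity divided by distance}\label{S.id}

\subsection{Notation}

Throughout this section $\Gam$ is $C^{1,\alpha}$ with $\frac12<\alpha\le1$. We fix
a regularized distance \cite{Li}, that is, a function
$\rho\in C^{1,\alpha}(\bOmg)\cap C^2(\Omg)$ with
\begin{equation}\label{rho}
C^{-1}\dist(x,\Gam)\le\rho(x)\le C\dist(x,\Gam),\qquad
|\grad^2\rho|\le C\rho^{\alpha-1}.
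\end{equation}
In $\Omg$ we set
\[
n=-\grad\rho,\qquad \pa_n=n\cdot\grad,\qquad K_{ij}=\pa_in_j=K_{ji},\qquad H=\dv n.
\]
On $\Gam$ the field $n$ is a nonvanishing outward normal. It need not have unit
length until section~\ref{S.pressure}, where $\rho$ is chosen so that $n$ and $H$
agree on $\Gam$ with the quantities in the introduction.

Repeated indices are summed, integrals are over $\Omg$ unless marked otherwise,
and $\ip{\cdot,\cdot}$ is the $L^2(\Omg)$ inner product. For a matrix field $W$
we write $(\dv W)_j=\pa_iW_{ij}$. Constants $C$ depend only on $\Omg$ and on
coefficients that have been fixed.

\subsection{Factoring the velocity}

We call $u$ {\em admissible} if
\begin{equation}\label{factor}
u=-\rho F\qquad\text{with}\quad F\in C^1(\bOmg,\R^N)\cap H^2(\Omg,\R^N).
\end{equation}
For such a field, with $G:=\rho\lap F$,
\begin{equation}\label{du}
\pa_iu=n_iF-\rho\,\pa_iF,\qquad \lap u=2\pa_nF+HF-G.
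\end{equation}
We abbreviate
\[
E=\|\grad u\|,\qquad \Lambda=\int|n|^2|\grad F|^2 .
\]

\begin{lemma}\label{L.factor}
(i) $\|\rho^{\alpha-1}f\|\le C\|f\|^\alpha\|f\|_{H^1}^{1-\alpha}$ for all
$f\in H^1(\Omg)$.

(ii) Admissible fields form a dense subspace of $\uspace$.

(iii) For admissible $u$ we have $\|F\|+\|\rho\grad F\|\le CE$.
\end{lemma}

\pf (i) The one-dimensional inequality $\sup|f|^2\le C\|f\|_{L^2}\|f\|_{H^1}$,
used in boundary charts, gives $\int_{\rho<s}|f|^2\le Cs\|f\|\|f\|_{H^1}$ for all
$s>0$. Since $2\alpha>1$, we may sum over dyadic layers to get
\[
\|\rho^{\alpha-1}f\|^2\le Cs^{2\alpha-1}\|f\|\|f\|_{H^1}+s^{2\alpha-2}\|f\|^2.
\]
Now take $s=\|f\|/\|f\|_{H^1}$.

(ii) Admissible fields lie in $H^2\cap H^1_0$ because $K\in L^2$. By a partition
of unity, it suffices to approximate a field supported near a boundary point at
which, after a rotation, $\pa_N\rho>0$. There $y=(x_1,\dots,x_{N-1},\rho(x))$ is
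a $C^1$ chart onto part of the half space $y_N\ge0$. The second derivatives of the
chart and of its inverse are $O(\rho^{\alpha-1})$. Applying (i) to first
derivatives, we see that the chart induces an isomorphism of $H^2$ spaces.

In the half space, extend the field as an odd function of $y_N$ and mollify with
a radial kernel. The resulting fields converge in $H^2$. They are smooth and odd,
so they have the form $y_Nf(y)$ with $f$ smooth, and their pullbacks are
admissible.

(iii) Hardy's inequality gives $\|F\|\le CE$. The bound on $\rho\grad F$ follows
from \eqref{du}. $\square$

\subsection{An identity for the viscosity term}

If $X$ is a Lipschitz vector field that vanishes on $\Gam$, the divergence
theorem gives the Rellich identity
\begin{equation}\label{rellich}
\int(X\cdot\grad F)\cdot\lap F
=\int\Big(\frac12(\dv X)|\grad F|^2-(\pa_iX_j)\,\pa_iF\cdot\pa_jF\Big).
\end{equation}

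\begin{lemma}\label{L.lap}
For admissible $u$,
\begin{equation}\label{idlap}
\|\lap u-HF\|^2=2\Lambda+\|G\|^2
+\int\rho\,\big(4K_{ij}\,\pa_iF\cdot\pa_jF-2H|\grad F|^2\big).
\end{equation}
Moreover,
\begin{equation}\label{apriori}
\|F\|_{H^1}\le C\|\lap u\|,\qquad
\Lambda\le\frac12\|\lap u\|^2+CE^\alpha\|\lap u\|^{2-\alpha}.
\end{equation}
\end{lemma}

\pf Take $X=\rho n$ in \eqref{rellich}. Then $\pa_iX_j=-n_in_j+\rho K_{ij}$ is
bounded, and
\[
\ip{\pa_nF,G}=\|\pa_nF\|^2-\frac12\Lambda
+\int\rho\Big(\frac12H|\grad F|^2-K_{ij}\,\pa_iF\cdot\pa_jF\Big).
\]
Substituting this in the expansion of $\|2\pa_nF-G\|^2$ proves \eqref{idlap}.

Let $A=\|F\|_{H^1}$, so that $E\le CA$. By Lemma~\ref{L.factor} and H\"older's
inequality,
\begin{equation}\label{KF}
\big\||K|F\big\|\le CE^\alpha A^{1-\alpha},\qquad
\int\rho|K||\grad F|^2\le C\int\rho^\alpha|\grad F|^2\le CE^\alpha A^{2-\alpha}.
\end{equation}
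Thus \eqref{idlap} yields
\begin{equation}\label{Lam}
2\Lambda\le\|\lap u\|^2+CE^\alpha A^{1-\alpha}(A+\|\lap u\|).
\end{equation}
Since $|n|^2+\rho^2$ has a positive minimum on $\bOmg$, we also have
$A^2\le C(\Lambda+E^2)$. Young's inequality now gives $A\le C(\|\lap u\|+E)$, and
$E\le C\|\lap u\|$ by Poincar\'e's inequality. This is the first bound in
\eqref{apriori}. The second follows from it and \eqref{Lam}. $\square$

\subsection{Identities for the Stokes pressure}

For admissible $u$, define
\begin{gather*}
W_{ij}=n_iF_j-n_jF_i,\qquad V=\pa_nF-n\,\dv F,\qquad J_k=n\cdot\pa_kF,\\
T_{ijk}=n_i(\pa_jF_k-\pa_kF_j)+n_j(\pa_kF_i-\pa_iF_k)+n_k(\pa_iF_j-\pa_jF_i),
\end{gather*}
and put $|T|^2=\sum_{i<j<k}T_{ijk}^2$. (For $N=2$, $T=0$.)

\begin{lemma}\label{L.ps}
For admissible $u$,
\begin{gather}
\grad\ps=(I-\PP)\dv W,\qquad \dv W=V+HF-KF,\label{psW}\\
\|V\|^2+\|J\|^2+\|T\|^2=\Lambda-\int R,\label{idV}
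\end{gather}
where
\begin{equation}\label{Rdef}
\begin{split}
R={}&(Kn)_j\,(F_j\dv F-F_k\pa_kF_j)-(n\cdot F)(H\dv F-K_{jk}\pa_kF_j)\\
&+J\cdot(HF-KF).
\end{split}
\end{equation}
\end{lemma}

\pf With $\omega_{ij}=\pa_iu_j-\pa_ju_i$ we have $\lap u-\grad\dv u=\dv\omega$.
By \eqref{du},
\[
\omega_{ij}-W_{ij}=-\rho(\pa_iF_j-\pa_jF_i)\in H^1_0(\Omg).
\]
The divergence of an antisymmetric matrix field in $H^1_0$ is an $L^2$ limit of
compactly supported divergence-free fields, so it is annihilated by $I-\PP$.
This proves the first formula in \eqref{psW}. The second is the product rule.

Let $\delta^{ijk}_{lmr}$ be the generalized Kronecker symbol, the determinant of
the $3\times3$ matrix of ordinary ones, and set
$Q=\delta^{ijk}_{lmr}\,n_in_l\,\pa_jF_m\,\pa_kF_r$. We claim that pointwise
\begin{equation}\label{pointwise}
|V|^2+|J|^2+|T|^2=|n|^2|\grad F|^2+Q.
\end{equation}
Each term is invariant under rotations and homogeneous of degree two in $n$, so
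we may assume $n=e_N$ at the point considered. With $a,b$ summed from $1$ to
$N-1$,
\begin{align*}
|V|^2&=\pa_NF_a\,\pa_NF_a+(\pa_aF_a)^2, & |J|^2&=|\grad F_N|^2,\\
|T|^2&=\pa_aF_b\,\pa_aF_b-\pa_aF_b\,\pa_bF_a, &
Q&=(\pa_aF_a)^2-\pa_aF_b\,\pa_bF_a,
\end{align*}
and \eqref{pointwise} follows.

The field $Z_j=\delta^{ijk}_{lmr}\,n_in_lF_m\,\pa_kF_r$ lies in
$C(\bOmg)\cap H^1(\Omg)$. Antisymmetry in the upper indices gives $n\cdot Z=0$ and
\[
\dv Z=Q+\delta^{ijk}_{lmr}\,n_iK_{jl}F_m\,\pa_kF_r .
\]
Expanding the determinant along its first row shows that the last term is $R$.
Hence $\int Q=-\int R$, and we obtain \eqref{idV}. $\square$

\section{Analysis of the curvature terms}\label{S.pressure}

In this section and the next, $\Gam$ is $C^{2,1}$. The distance to $\Gam$ is then
$C^{2,1}$ near $\Gam$. We take $\rho=\theta(\dist(\cdot,\Gam))$, where $\theta$ is
smooth, $0\le\theta'\le1$, $\theta(t)=t$ near $0$, and $\theta$ is constant for $t$
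beyond a small positive number. Then \eqref{rho} holds with $\alpha=1$, the
functions $K$ and $H$ are Lipschitz on $\bOmg$, and
\begin{equation}\label{collar}
|n|\le1\ \text{ in }\Omg,\qquad |n|=1\ \text{ and }\ Kn=0\ \text{ near }\Gam.
\end{equation}
On $\Gam$, the restriction of $K$ to the tangent space has eigenvalues
$\kappa_1,\dots,\kappa_{N-1}$, and $F=\pa_nu$.

\subsection{Reduction to the boundary}

Let $u$ be admissible. We set
\[
D^2=\|G\|^2+\|J\|^2+\|T\|^2,
\]
and write $A\simeq B$ to mean $|A-B|\le C(E^2+ED)$. By Lemma~\ref{L.factor}(iii),
an integral is $\simeq0$ whenever its integrand is bounded by
\begin{equation}\label{negl}
C\,(|F|+\rho|\grad F|)\,(|F|+\rho|\grad F|+|G|+|J|+|T|).
\end{equation}
We use this without further comment. Note that $1-|n|^2$ and $Kn$ are
$O(\rho^2)$ by \eqref{collar}.

\begin{lemma}\label{L.rules}
Let $b$ be a function, $B$ a symmetric matrix field and $Y$ a vector field, all
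Lipschitz on $\bOmg$, with $Y\cdot n=0$ on $\Gam$. Then
\begin{gather}
2\int\pa_nF\cdot BF\simeq\int_\Gam F\cdot BF,\label{r1}\\
\int b\rho|\grad F|^2\simeq\frac12\int_\Gam b|F|^2,\qquad
\int b\rho|\pa_nF|^2\simeq\frac14\int_\Gam b|F|^2,\label{r2}\\
\int(n\cdot F)\,Y\cdot\grad F_j\simeq0,\qquad
\int b\,(n\cdot F)\dv F\simeq0,\qquad
\int_\Gam(n\cdot F)^2\simeq0.\label{r3}
\end{gather}
\end{lemma}

\pf Relation \eqref{r1} is the divergence theorem for $(F\cdot BF)n$.
Integrating by parts and using \eqref{r1},
\[
\int b\rho|\grad F|^2
=\int\big(bF\cdot\pa_nF-bF\cdot G-\rho\,\pa_ib\,F\cdot\pa_iF\big)
\simeq\frac12\int_\Gam b|F|^2.
\]
Next take $X=b\rho^2n$ in \eqref{rellich}. The left side is
$\int b\rho\,\pa_nF\cdot G\simeq0$, and $\pa_iX_j=-2b\rho n_in_j+O(\rho^2)$.
Therefore $\int b\rho\,(2|\pa_nF|^2-|\grad F|^2)\simeq0$, which completes
\eqref{r2}.

Since $Y$ is tangent to $\Gam$ and $\grad(n\cdot F)=J+KF$,
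\[
\int(n\cdot F)\,Y\cdot\grad F_j
=-\int F_j\big(Y\cdot J+Y\cdot KF+(n\cdot F)\dv Y\big)\simeq0.
\]
The second relation in \eqref{r3} follows from this one, because
$\dv F=(e_j-n_jn)\cdot\grad F_j+n\cdot J$. For the third, take $B=nn^t$ in
\eqref{r1} and note that $n\cdot\pa_nF=n\cdot J$. $\square$

\begin{lemma}\label{L.deficit}
For admissible $u$,
\begin{equation}\label{deficit}
\begin{split}
\frac12\|\lap u\|^2-\|\dv W\|^2\simeq{}&\frac12\|G\|^2+\|J\|^2+\|T\|^2
+2\int\rho K_{ij}\,\pa_iF\cdot\pa_jF\\
&+\int_\Gam\Big(F\cdot KF-\frac12H|F|^2\Big).
\end{split}
\end{equation}
\end{lemma}

\pf By \eqref{du} and \eqref{r1},
\[
\|\lap u\|^2-\|\lap u-HF\|^2=2\ip{HF,2\pa_nF-G}+\|HF\|^2\simeq2\int_\Gam H|F|^2 .
\]
Combining this with \eqref{idlap} and \eqref{r2}, we get
\begin{equation}\label{A}
\|\lap u\|^2\simeq2\Lambda+\|G\|^2+4\int\rho K_{ij}\,\pa_iF\cdot\pa_jF
+\int_\Gam H|F|^2 .
\end{equation}

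Next, $\int R\simeq0$. Indeed, the first and last terms of \eqref{Rdef} are
bounded by \eqref{negl}, and the middle term is covered by \eqref{r3} with $b=H$
and $Y=Ke_j$. Also, by \eqref{r1} and \eqref{r3},
\begin{align*}
2\ip{V,HF-KF}&=2\ip{\pa_nF,HF-KF}-2\int(Hn\cdot F-Kn\cdot F)\dv F\\
&\simeq\int_\Gam\big(H|F|^2-F\cdot KF\big).
\end{align*}
Thus Lemma~\ref{L.ps} gives
\begin{equation}\label{B}
\|\dv W\|^2\simeq\Lambda-\|J\|^2-\|T\|^2+\int_\Gam\big(H|F|^2-F\cdot KF\big).
\end{equation}
Subtract \eqref{B} from half of \eqref{A}. $\square$

\subsection{A trace estimate}

To pass from \eqref{main1} to \eqref{main2} we need to bound the boundary
integral by $\|\lap u\|\|\grad u\|$. The usual Rellich argument does this with
constant $2$. At the cost of an error involving $D$, the constant can be
lowered to $1$.

\begin{lemma}\label{L.trace}
For admissible $u$,
\begin{equation}\label{trace}
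\int_\Gam|F|^2\le\|\lap u\|\,E+C(E^2+ED).
\end{equation}
\end{lemma}

\pf Let $X=\rho n$ and $w=X\cdot\grad F=\rho\,\pa_nF\in H^1_0(\Omg,\R^N)$. By
\eqref{du} and \eqref{r2},
\[
-2\ip{\grad u,\grad w}=2\ip{\lap u,w}\simeq4\int\rho|\pa_nF|^2\simeq\int_\Gam|F|^2.
\]
So it suffices to prove
\begin{equation}\label{wclaim}
2\|\grad w\|\le\|\lap u\|+C(\|G\|+E).
\end{equation}
Differentiating the first formula in \eqref{du}, and using \eqref{apriori} and
the elliptic estimate $\|u\|_{H^2}\le C\|\lap u\|$, we find
\begin{equation}\label{bounds}
E+\|\grad F\|+\|\rho\grad^2F\|+\|\grad w\|\le C\|\lap u\|.
\end{equation}

For $v\in H^1_0(\Omg)$ and $f\in H^2(\Omg)$ one has
\[
\begin{split}
\ip{\grad v,\grad(X\cdot\grad f)}
={}&\int(\pa_iX_j)\big(\pa_iv\,\pa_jf-v\,\pa_i\pa_jf\big)\\
&+\int(X\cdot\grad v+v\dv X)\lap f .
\end{split}
\]
For smooth $f$ this follows from two integrations by parts, and in general it
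follows by density. Apply it with $v=w_l$, $f=F_l$, and sum over $l$. The second
integral becomes $\ip{\pa_nw+(\dv X)\pa_nF,\,G}$, which is $O(\|\lap u\|\|G\|)$ by
\eqref{bounds}. In the first we insert $\pa_iX_j=-n_in_j+O(\rho)$. The $O(\rho)$
part contributes $O(\|\lap u\|E)$, by \eqref{bounds} and
Lemma~\ref{L.factor}(iii). Hence
\[
\|\grad w\|^2=\ip{\pa_nF,\ \rho\,n_in_j\pa_i\pa_jF-\pa_nw}
+O\big(\|\lap u\|(\|G\|+E)\big).
\]
But $\pa_nw=-|n|^2\pa_nF+\rho\,n_in_j\pa_i\pa_jF+O(\rho|\grad F|)$ and $|n|\le1$, so
\[
\|\grad w\|^2\le\|\pa_nF\|^2+C\|\lap u\|(\|G\|+E).
\]
Finally, $2\|\pa_nF\|\le\|\lap u\|+\|G\|+CE$ by \eqref{du}. Therefore
$4\|\grad w\|^2\le(\|\lap u\|+C\|G\|+CE)^2$, which is \eqref{wclaim}. $\square$

\subsection{Proof of the estimates in Theorem~\ref{T.main}}

All terms in \eqref{main1} and \eqref{main2} are continuous on $H^2$, so by
Lemma~\ref{L.factor} we may assume that $u$ is admissible.

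The least principal curvature $\kappa$ is Lipschitz on $\Gam$, since $K$ and $n$
are. Extend it to a Lipschitz function on $\bOmg$. For every $\xi\in\R^N$,
\[
\xi\cdot K\xi\ge\kappa\big(|\xi|^2-(n\cdot\xi)^2\big)-C\rho|\xi|^2
\qquad\text{in }\bOmg,
\]
because this holds on $\Gam$ and the coefficients are Lipschitz. By \eqref{r2}
and \eqref{r3} it follows that
\begin{align*}
2\int\rho K_{ij}\,\pa_iF\cdot\pa_jF
&\ge2\int\kappa\rho\big(|\grad F|^2-|\pa_nF|^2\big)-CE^2
\simeq\frac12\int_\Gam\kappa|F|^2,\\
\int_\Gam F\cdot KF&\ge\int_\Gam\kappa\big(|F|^2-(n\cdot F)^2\big)
\simeq\int_\Gam\kappa|F|^2 .
\end{align*}
Insert these bounds in \eqref{deficit}. Since $\|\grad\ps\|\le\|\dv W\|$ by
\eqref{psW}, we obtain
\begin{equation}\label{key}
\|\grad\ps\|^2+\frac12D^2\le\frac12\|\lap u\|^2
+\frac12\int_\Gam(H-3\kappa)|F|^2+C(E^2+ED).
\end{equation}
Absorbing $CED$ by Young's inequality gives \eqref{main1}. To get \eqref{main2},
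first bound $H-3\kappa$ by $\mu\ge0$ in \eqref{key} and apply
Lemma~\ref{L.trace}, and then absorb the terms $ED$ in the same way. $\square$

\section{Optimality and the endpoint estimate}\label{S.opt}

\subsection{Fields concentrating at a boundary point}

It is convenient to allow complex-valued fields. The estimates \eqref{LLP},
\eqref{main1}, \eqref{main2} and the relation \eqref{deficit} extend to them, with
Hermitian products, by adding the statements for the real and imaginary parts and
using the Cauchy-Schwarz inequality. The same is true of the modified estimates
considered in Theorem~\ref{T.main}.

\begin{lemma}\label{L.test}
Let $x_0\in\Gam$. There are $d>0$, complex admissible fields $u=u_m$ and numbers
$M=M_m>0$ such that, with $k=m/d$, as $m\to\infty$,
\begin{gather}
\|\lap u\|^2=(2+o(1))\,kM,\qquad
\|\grad u\|^2=\Big(\frac12+o(1)\Big)\frac Mk,\label{t1}\\
\int_\Gam b|\pa_nu|^2=(b(x_0)+o(1))M\quad\text{for each }b\in C(\Gam),\label{t2}\\
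\|\grad\ps\|^2-\frac12\|\lap u\|^2
=\Big(\frac12(H-3\kappa)(x_0)+o(1)\Big)M.\label{t3}
\end{gather}
\end{lemma}

\pf Let $n_0=n(x_0)$, and let $e$ be a unit tangent vector with
$K(x_0)e=\kappa(x_0)e$. Place the origin at $x_0+dn_0$, with $d>0$ so small that
$|x|>d$ on $\bOmg\setminus\{x_0\}$. Define
\[
z(x)=\frac{d\,(ie-n_0)\cdot x}{|x|^2},\qquad
q=\frac1k\Big(\frac d{|x|}\Big)^{N-2}z^m,\qquad
F=\grad q-n\,\pa_nq,
\]
and let $u=-\rho F$. Up to a constant factor, $q$ is the Kelvin transform of the
harmonic polynomial $((ie-n_0)\cdot x)^m$, so it is harmonic near $\bOmg$. Since
$n\in C^{1,1}(\bOmg)$, the field $u$ is admissible. We have
\[
z(x_0)=1,\qquad |z|<1\ \text{ on }\bOmg\setminus\{x_0\},\qquad
\grad z(x_0)=\zeta/d,\quad\text{where }\zeta=n_0+ie.
\]

In pointwise formulas, $o(1)$ will denote a uniformly bounded function of $(x,m)$
that tends to zero as $(x,m)\to(x_0,\infty)$. Put $M=\int_\Gam|z|^{2m-4}$. For
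every constant $c$ and fixed integer $j\ge0$,
\begin{equation}\label{laplace}
\begin{split}
\int_\Gam|z|^{2m-4}(c+o(1))&=(c+o(1))M,\\
\int\rho^j|z|^{2m-4}(c+o(1))&=(c+o(1))\frac{j!\,M}{(2k)^{j+1}}.
\end{split}
\end{equation}
To see this, note that $M^{1/m}\to1$, so the part of either integral outside any
fixed neighborhood of $x_0$ is exponentially small compared with $M$. Near $x_0$,
use normal coordinates $x=y-tn(y)$, $y\in\Gam$. As $x\to x_0$, the Jacobian tends
to $1$ and $\pa_t\log|z|$ tends to $-1/d$. Integrating first in $t$, and then
shrinking the neighborhood, gives \eqref{laplace}.

By differentiation,
\begin{equation}\label{Fasy}
F=z^{m-2}(ie+o(1)),\qquad \pa_jF=kz^{m-2}(i\zeta_je+o(1)),
\end{equation}
and $|\grad q|+k^{-1}|\grad^2q|\le C|z|^{m-2}$. This proves \eqref{t2}. From
\eqref{du},
\[
|\grad u|^2=|z|^{2m-4}\big((1-k\rho)^2+k^2\rho^2+(1+k\rho)^2o(1)\big),
\]
and \eqref{laplace} gives the second formula in \eqref{t1}.

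We next bound $D$. Because $\grad q$ is harmonic,
$|\lap F|\le C(|\grad q|+|\grad^2q|)$. Because $n\cdot F=(1-|n|^2)\pa_nq$, the
vector $J=\grad(n\cdot F)-KF$ is $O(|\grad q|+\rho|\grad^2q|)$. Finally, $T=0$,
since $\pa_jF_l-\pa_lF_j=n_j\pa_l(\pa_nq)-n_l\pa_j(\pa_nq)$. Thus
\begin{equation}\label{Dsmall}
D^2+\|F\|^2+\|\grad q\|^2\le C\int(1+k\rho)^2|z|^{2m-4}\le CM/k.
\end{equation}
As $\|\pa_nF\|^2=(\frac12+o(1))kM$, the first formula in \eqref{t1} follows from
\eqref{du}.

For the present field $W_{ij}=n_i\pa_jq-n_j\pa_iq$, and so
\[
\dv W=\grad(\pa_nq)+H\grad q-2K\grad q .
\]
Since $\PP$ annihilates the first term,
\[
0\le\|\dv W\|^2-\|\grad\ps\|^2=\|\PP\dv W\|^2\le C\|\grad q\|^2\le CM/k.
\]
By \eqref{Dsmall}, the three squares in \eqref{deficit} and the error implicit
there are $O(M/k)$ as well. By \eqref{laplace} and \eqref{Fasy}, the two remaining
terms are
\begin{align*}
2\int\rho K_{jl}\,\pa_jF\cdot\overline{\pa_lF}
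&=\Big(\frac12\kappa(x_0)+o(1)\Big)M,\\
\int_\Gam\Big(\bar F\cdot KF-\frac12H|F|^2\Big)
&=\Big(\kappa(x_0)-\frac12H(x_0)+o(1)\Big)M.
\end{align*}
This proves \eqref{t3}. $\square$

\subsection{Completion of the proof of Theorem~\ref{T.main}}

The fields of Lemma~\ref{L.test} satisfy $\|\grad u\|^2=o(M)$ and
$\|\lap u\|\|\grad u\|=(1+o(1))M$. Insert them in either of the modified
estimates, divide by $M$, and let $m\to\infty$. We obtain
$(H-3\kappa)(x_0)\le b(x_0)$ in the first case and $(H-3\kappa)(x_0)\le a$ in the
second. The point $x_0\in\Gam$ was arbitrary. $\square$

\subsection{Proofs of the corollaries}

\noindent{\bf Proof of Corollary~\ref{C.end}:}
By Theorem~\ref{T.main}, the endpoint estimate holds if and only if
$H\le3\kappa_1$ on all of $\Gam$.

For $N=2$ this says $\kappa_1\ge0$. For $N=3$ it says $\kappa_2\le2\kappa_1$,
which forces $\kappa_1\ge0$. A bounded connected $C^2$ domain is convex exactly
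when its principal curvatures are nonnegative, so (i) and (ii) follow.

For $N=4$ the condition says $\kappa_1=\kappa_2=\kappa_3$. The closed connected
hypersurfaces all of whose points are umbilic are the round spheres, and this
gives (iii).

For $N\ge5$, consider a point of $\Gam$ farthest from the origin. There
$\kappa_1>0$, so $H\ge4\kappa_1>3\kappa_1$. $\square$

\medskip\noindent{\bf Proof of Corollary~\ref{C.eps}:}
The upper bound follows from \eqref{main2} and
\[
\frac\mu2\|\lap u\|\|\grad u\|\le\eps\|\lap u\|^2+\frac{\mu^2}{16\eps}\|\grad u\|^2.
\]
It also gives the limit when $\mu=0$. If $\mu>0$, apply Lemma~\ref{L.test} at a
point where $H-3\kappa=\mu$, and choose $m=m(\eps)$ so that $\eps k\to\mu/8$ as
$\eps\to0$. Then
\[
\eps\,C(\eps)\ge\eps\,
\frac{\|\grad\ps\|^2-(\frac12+\eps)\|\lap u\|^2}{\|\grad u\|^2}
=2\eps k\Big(\frac\mu2-2\eps k\Big)+o(1)\longrightarrow\frac{\mu^2}{16}.
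\qquad\square
\]

\section{Boundaries of class $C^{1,\alpha}$}\label{S.rough}

\subsection{Proof of Theorem~\ref{T.rough}(i)}

We return to the setting of section~\ref{S.id}, and may again assume that $u$ is
admissible. Since $|R|\le C|K||F||\grad F|$, Lemma~\ref{L.ps} gives
\[
\|\grad\ps\|^2\le\|V+HF-KF\|^2
\le\Lambda+C\big\||K|F\big\|\Big(\|\grad F\|+\big\||K|F\big\|\Big).
\]
By \eqref{KF} and \eqref{apriori}, the right side is at most
$\frac12\|\lap u\|^2+CE^\alpha\|\lap u\|^{2-\alpha}$. This is \eqref{rough}, and
the remaining assertions follow from Young's inequality. $\square$

\subsection{Proof of Theorem~\ref{T.rough}(ii)}

We construct a domain whose boundary is smooth away from a small set, but whose
normal is not in $H^{1/2}$. The boundary vorticity inherits the oscillations of
the normal. Identify $\R^2$ with $\mathbb C$, and let $\mathbb D$ be the unit disk
and $\mathbb T$ its boundary. We use the seminorm
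\[
[\gamma]_I^2=\int_I\int_I\frac{|\gamma(s)-\gamma(t)|^2}{|s-t|^2}\,|ds|\,|dt|
\]
on arcs $I\subset\mathbb T$. For $I=\mathbb T$ this is the $H^{1/2}$ seminorm,
whose square is a constant multiple of the Dirichlet integral of the harmonic
extension.

\medskip\noindent{\bf Step 1: the domain.}
The function $\sum_j2^{-j/2}\cos(2^j\theta)$ belongs to $C^{1/2}(\mathbb T)$ but
not to $H^{1/2}(\mathbb T)$. Using a fine partition of unity and a rotation, we
find in the interior of any given arc a compactly supported function with the
same two properties.

Take open arcs $I_j$ with disjoint closures that shrink to the point $1$.
Mollifying and normalizing the functions just found, we obtain real
$\gamma_j\in C^\infty_c(I_j)$ with $\|\gamma_j\|_{C^{1/2}}\le1$ and
$[\gamma_j]_{I_j}\ge j$. Then $\gamma=\sum_j\gamma_j$ is in $C^{1/2}(\mathbb T)$,
is smooth away from $1$, and is not in $H^{1/2}(\mathbb T)$.

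Let $\psi$ be holomorphic in $\mathbb D$ with real part $\gamma$ on $\mathbb T$.
By Privalov's theorem on conjugate functions,
$\psi\in C^{1/2}(\overline{\mathbb D})$, and $\psi$ is smooth up to the boundary
away from $1$. Multiply $\gamma$ and $\psi$ by a small positive constant so that
$|\psi|\le\frac12$, and let $\phi'=1+\psi$. Then $\phi$ is a bi-Lipschitz
conformal map of $\mathbb D$ onto a $C^{1,1/2}$ domain $\Sigma$.

Denote the coordinates in $\Sigma$ by $(r,y)$, and translate so that $r>1$ on
$\Sigma$. Let $\Omg=\Sigma$ if $N=2$. If $N\ge3$, let $\Omg$ be the solid of
revolution $\{(x',x_N)\mid(|x'|,x_N)\in\Sigma\}$.

\medskip\noindent{\bf Step 2: the velocity fields.}
Let $\eta$ be smooth, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. For
$c\in\{1,i\}$ and small $\delta>0$, put
\[
\eta_\delta(z)=\eta(|z-1|/\delta),\qquad U=c\,(1-|z|^2)\eta_\delta,\qquad
v=v_1+iv_2=U\circ\phi^{-1}.
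\]
Since $\phi$ is smooth on the support of $U$, we have $v\in H^2\cap H^1_0(\Sigma)$.
Now $|\lap U|\le C/\delta$ where $|z-1|\le2\delta$, and $|\lap U|=4$ elsewhere.
As $(\lap v)\circ\phi=|\phi'|^{-2}\lap U$, the norms $\|\lap v\|_{L^2(\Sigma)}$,
and hence $\|v\|_{H^1(\Sigma)}$, are bounded uniformly in $\delta$.

Let $u=v_1e_r+v_2e_N$, where $e_r=e_1$ if $N=2$ and $e_r=x'/|x'|$ otherwise. Then
$u\in\uspace$, and $\|\lap u\|+\|\grad u\|$ is bounded uniformly in $\delta$. If
\eqref{LLP} held for some $\beta$ and $C$, then $\|\grad\ps\|$ would be uniformly
bounded too. We assume this and derive a contradiction.

\medskip\noindent{\bf Step 3: the pressure.}
Let $\omega=\pa_rv_2-\pa_yv_1$ and $\grad^\perp=(-\pa_y,\pa_r)$. In the frame
$(e_r,e_N)$,
\[
\lap u-\grad\dv u=r^{2-N}\grad^\perp(r^{N-2}\omega).
\]
Write $r^{N-2}\omega=h+h_0$, with $h$ harmonic in $\Sigma$ and
$h_0\in H^1_0(\Sigma)$. Since $\Sigma$ is simply connected, there is
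$q\in H^1(\Sigma)$ with $\grad q=\grad^\perp h$. Regarding $q$ as a function on
$\Omg$, we obtain from \eqref{psdef} that, for some $c_N>0$,
\[
\ip{\grad\ps,\grad q}=c_N\int_\Sigma\grad^\perp(h+h_0)\cdot\grad q
=c_N\int_\Sigma|\grad h|^2 .
\]
Hence $\|\grad h\|_{L^2(\Sigma)}\le C\|\grad\ps\|$. By conformal invariance of the
Dirichlet integral, $[(r^{N-2}\omega)\circ\phi]_{\mathbb T}$ is bounded uniformly
in $\delta$.

In the variable $w=r+iy$ we have $\omega=2\,{\rm Im}\,\pa_wv$ and
$(\pa_wv)\circ\phi=\pa_zU/\phi'$. Therefore
\[
\omega\circ\phi=-2\eta_\delta\,{\rm Im}\,(c\bar z/\phi')\qquad\text{on }\mathbb T.
\]
Use both values of $c$ and let $\delta\to0$. Fatou's lemma shows that
$(r\circ\phi)^{N-2}\,\bar z/\phi'$ is in $H^{1/2}(\mathbb T)$. The factor
$(r\circ\phi)^{N-2}\bar z$ is Lipschitz and bounded away from zero, and
$\frac12\le|\phi'|\le\frac32$. It follows that $1/\phi'$, and then $\phi'$, belong
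to $H^{1/2}(\mathbb T)$. But the real part of $\phi'$ on $\mathbb T$ is
$1+\gamma\notin H^{1/2}(\mathbb T)$, a contradiction. $\square$

\end{document}
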